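\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}

\title{Minimax Rates for the Spectral Measure of Heavy-Tailed Linear Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation, under the loss $\W_p^p$, of the spectral measure of $X=AZ\in\R^d$ when the $m\ge d$ latent factors are close to independent Pareto variables of index $\alpha$. For a model class with precision parameter $s\in(0,\frac12)$, Zhang, Blanchet, Marzouk, Nguyen and Wang proved the minimax lower bound $n^{-s}$. For large $s$ they matched it only with an oracle for a normalizing constant, and only when $m=d$ and $s<1/\alpha$. We construct an estimator that needs neither the oracle nor the value of $\alpha$. It attains $n^{-\min\{s,p/\alpha\}}$ for every $m$, and $n^{-s}$ when $m\le d+1$. A new lower bound shows that the first rate is optimal when $m>d+\alpha-1$. For $p=1$, the minimax rate is $n^{-s}$ on the whole range of $s$ if and only if $\alpha\le2$ or $m\le d+1$. If $s$ is unknown, the upper bounds hold with $n/\log\log n$ in place of $n$, and this loss cannot be removed from the rate $n^{-s}$.
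\end{abstract}

\section{Introduction}

Joint extremes of several variables tend to occur along particular directions. Under multivariate regular variation, these directions and their frequencies are recorded by the spectral measure \cite{resnick}. In a linear factor model $X=AZ$ with heavy-tailed factors, each column of $A$ contributes one atom, and such models can approximate any spectral measure \cite{cooley}. Methods for fitting them use M-estimation \cite{eks}, clustering \cite{ads,boulin}, or structural assumptions on $A$ \cite{bb1,bb2}.

Zhang, Blanchet, Marzouk, Nguyen and Wang \cite{zhang} began the minimax theory of this problem. They work with a class of Hall--Welsh type \cite{hall}, in which a parameter $s\in(0,\frac12)$ measures how close the factors are to Pareto variables of index $\alpha$. They prove the lower bound $n^{-s}$ for $\W_p^p$. They show that the Peak-over-Threshold estimator attains it for $s<1/(2+\max\{1,\alpha\})$ and is too slow above this value. For larger $s$, their Theorem~3.5 attains $n^{-s}$ under three further conditions: $A$ is square, $s<1/\alpha$, and an accurate estimator of a tail normalizing constant is supplied. Both $\alpha$ and $s$ are taken as known. Estimating the constant and adapting to $\alpha$ and $s$ are left as open problems. We know of no later improvement of these rates.

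This paper solves both problems and shows that $n^{-s}$ is not always the minimax rate. Our estimator fits the conditional law of the largest observations, so no normalizing constant appears. Its analysis uses test functions that cancel the threshold bias to any prescribed order. Combining thresholds to cancel bias is a familiar idea, see \cite{fougeres}, and expansions for heavy-tailed sums are developed in \cite{barbe}. Here we need a remainder bound that is uniform in $A$ and in the angular resolution.

The obstruction to the rate $n^{-s}$ comes from nearly parallel columns. We treat them with moment matching and polynomial interpolation, following work on finite mixtures \cite{heinrich,wuyang}. A related cancellation, for equally spaced columns and light-tailed sources, is studied in \cite{xiao}. Our adaptive results follow Lepski's method \cite{lepski} and the argument of Carpentier and Kim \cite{carpentier} for the tail index.

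With $m$ factors in dimension $d$, the contributions are as follows.
\begin{itemize}[leftmargin=5mm]
\item One estimator, with no oracle and no knowledge of $\alpha$, attains $n^{-\min\{s,p/\alpha\}}$ for all $m\ge d$. It attains $n^{-s}$ for all $\alpha$ and $s$ if $m\le d+1$ (Theorem~\ref{thm:upper}).
\item The rate $n^{-\min\{s,p/\alpha\}}$ is optimal if $m>d+\alpha-1$ (Theorem~\ref{thm:lower}). This determines the minimax rate in every case with $\alpha<3$. For $p=1$ it also leads to a necessary and sufficient condition for $n^{-s}$ to be the rate for all $s$ (Corollary~\ref{cor}).
\item Adaptation to $s$ is possible at the cost of replacing $n$ by $n/\log\log n$, and this cost is necessary for the rate $n^{-s}$ (Theorem~\ref{thm:adapt}).
\end{itemize}
When $2\le m-d\le\alpha-1$ and $s>p/\alpha$, our upper and lower bounds do not always match.

Section~\ref{sec:setup} describes the model, Section~\ref{sec:main} gives the results, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendix.

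\section{Notations, Preliminaries and Problem Setup}\label{sec:setup}

\subsection{Notations}
We write $R=\|x\|_1$, and $P^T$ for the law $P$ conditioned on $R>T$. The Wasserstein distance $\W_p$, $p\ge1$, has ground metric $\|\cdot\|_1$. The Pareto density is $g_\alpha(z)=\alpha(1+z)^{-\alpha-1}1_{\{z\ge0\}}$, and $d_H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$.

We fix intervals $[\alpha_1,\alpha_2]\subset(0,\infty)$ and $[s_1,s_2]\subset(0,\frac12)$, of positive length, that contain $\alpha$ and $s$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on these intervals, on $\alpha,p,d,m$, on the constants of the model class, on the confidence level and on auxiliary exponents. They do not depend on $n$, on $s\in[s_1,s_2]$, or on the member of the class.

\subsection{Model Description and Statistic of Interest}
Let $m\ge d\ge2$, $0<\theta_-<1<\theta_+$, $0<\sigma\le1$, $0<\xi<1$ and $\zeta>0$. Write the columns of $A\in\R_+^{d\times m}$ as $\theta_iv_i$ with $\|v_i\|_1=1$, and call $v_i$ the directions of $A$. Let $\mathcal A$ be the set of matrices with all $\theta_i\in[\theta_-,\theta_+]$ and $\det(AA^\top)\ge\sigma^2$. The condition $\sigma\le1$ serves only to place our lower bound examples in $\mathcal A$.

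\begin{definition}[{Model class \cite[Definition 2.4]{zhang}}]
The class $M(\alpha,s)$ consists of the laws of $AZ$, where $A\in\mathcal A$ and $Z$ has a density $g$ on $\R_+^m$ such that, for some integer $k\ge1$,
\[
|g/g_\alpha^{\otimes m}-1|\le\xi k^{-s},\qquad g/g_\alpha^{\otimes m}\text{ is constant on }\{\|z\|_1>\zeta k^{(1-2s)/\alpha}\}.
\]
\end{definition}

For $\pi=(\alpha,A)$ in $\Pi=[\alpha_1,\alpha_2]\times\mathcal A$, let $Q_\pi$ be the law of $AZ$ when $Z$ has density exactly $g_\alpha^{\otimes m}$. The target is the spectral measure
\[
K_\pi=\sum_{i=1}^m\frac{\theta_i^\alpha}{\sum_j\theta_j^\alpha}\,\delta_{v_i}.
\]
Throughout,
\[
\rho=m-d,\qquad \gamma=\frac{\alpha s}{1-2s}.
\]
Uniformly on $\Pi$ we have
\begin{equation}\label{eq:tail}
Q_\pi(R>T)\asymp(1+T)^{-\alpha},\qquad T^\alpha Q_\pi(R>T)\to\sum_i\theta_i^\alpha\quad(T\to\infty).
\end{equation}
Indeed, $R>T$ holds if some $\theta_iZ_i>T$. Conversely, for any $\eta\in(0,1)$ it forces one term to exceed $(1-\eta)T$ or two terms to exceed $\eta T/m$.

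The next lemma is all that the upper bounds use about the perturbation of $Z$. It is implicit in the proof of \cite[Proposition 3.1]{zhang}.

\begin{lemma}[Tail comparison]\label{lem:tail}
If $P\in M(\alpha,s)$ has parameter $\pi$, then $\mathrm dP^T/\mathrm dQ_\pi^T=1+O(T^{-\gamma})$ uniformly.
\end{lemma}
\begin{proof}
The ratio $\mathrm dP/\mathrm dQ_\pi$ is a conditional expectation of $g/g_\alpha^{\otimes m}$ given $AZ$. If $T\ge\theta_+\zeta k^{(1-2s)/\alpha}$, it is constant on $\{R>T\}$. Otherwise it is within $\xi k^{-s}\lesssim T^{-\gamma}$ of $1$, and it is at least $1-\xi$.
\end{proof}

\subsection{Minimax Estimation Risk}
We observe $n$ independent draws from $P\in M(\alpha,s)$. An estimator $\hat K$ \emph{attains the rate} $a_n$ if for every $\omega>0$ there is $C$ such that $\sup_PP(\W_p^p(\hat K,K_\pi)>Ca_n)\le\omega$ for large $n$. We call $a_n$ a \emph{lower bound} if there is $c>0$ such that $\inf_{\hat K}\sup_PP(\W_p^p(\hat K,K_\pi)\ge ca_n)\ge\frac14$ for large $n$. A lower bound that is attained is the \emph{minimax rate}.

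\section{Main Results}\label{sec:main}

\subsection{Minimax Upper Bound}\label{sec:upper}
Let $\mathcal B$ be the class of intersections of at most four half-spaces of $\R^d$, and put
\[
D(P,Q)=\sup_{B\in\mathcal B}|P(B)-Q(B)|,\qquad D^*(P,Q)=\sup_{B\in\mathcal B}\big|\sqrt{P(B)}-\sqrt{Q(B)}\big|.
\]
Note that $D\le2D^*$. From now on $k$ runs over the powers of two below $n$. Let $T_k$ be the $(k+1)$-th largest norm in the sample, and let $\mathbb P_k$ be the empirical law of the $k$ observations of larger norm. Set $D_k(\pi)=D(\mathbb P_k,Q_\pi^{T_k})$ and $D_k^*(\pi)=D^*(\mathbb P_k,Q_\pi^{T_k})$.

Let $\bar k$ be the largest power of two not exceeding $n^{2s}$. Our estimator is $\hat K=K_{\hat\pi}$, where $\hat\pi$ minimizes over $\Pi$ the criterion
\begin{equation}\label{eq:crit}
\Gamma(\pi)=\sqrt{\bar k}\,D_{\bar k}(\pi)+\max_{k\le\bar k}\sqrt{\frac{k}{\log(ek)}}\;D_k^*(\pi).
\end{equation}
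The map $\pi\mapsto Q_\pi$ is continuous in total variation and $\Pi$ is compact, so a measurable minimizer exists. The estimator does not use $p$, $\xi$, $\zeta$ or the true value of $\alpha$.

We first show that the tail law above a single threshold determines smooth averages of the spectral measure, with a bias of arbitrarily high order. Fix an integer $N\ge1$. For $0<\lambda\le1$, let $\mathcal H_\lambda$ be the set of smooth $h:\R\to\R$ with $\int|h'|\le1$ and $|h^{(b)}|\le\lambda^{-b}$ for $0\le b\le mN$. Given $\pi=(\alpha,A)$ and $\pi'=(\alpha',A')$, write $K=K_\pi$, $K'=K_{\pi'}$, and
\[
e(\lambda)=\sup_{\|\nn\|_2=1}\ \sup_{h\in\mathcal H_\lambda}\Big|\int h(\nn\cdot v)\,(K-K')(\mathrm dv)\Big|.
\]

\begin{proposition}[Stability]\label{prop:stab}
For all $\pi,\pi'\in\Pi$, $T>0$ and $0<\lambda\le1$,
\[
e(\lambda)+|\alpha-\alpha'|\lesssim D(Q_\pi^T,Q_{\pi'}^T)+(\lambda T)^{-N}.
\]
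\end{proposition}

The information that the data provide is summarized by a deterministic condition.

\begin{definition}[Compatibility]\label{def:comp}
We say that $\pi'$ is $(\nu,C_0)$-compatible with $\pi=(\alpha,A)$ if the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $j\in[1,\nu^{2s}]$ there is $T\ge C_0^{-1}(\nu/j)^{1/\alpha}$ with $D(Q_\pi^T,Q_{\pi'}^T)\le C_0\sqrt{\log(ej)/j}$.
\item There is $\tau$ with $C_0^{-1}\le\tau\nu^{-(1-2s)/\alpha}\le C_0$ such that
\[
D(Q_\pi^\tau,Q_{\pi'}^\tau)\le C_0\nu^{-s},\qquad D^*(Q_\pi^\tau,Q_{\pi'}^\tau)\le C_0\nu^{-s}\log\nu.
\]
\end{enumerate}
\end{definition}

\begin{proposition}[Sampling error]\label{prop:sample}
For each $\omega>0$ there is $C_0$ such that, for large $n$ and every $P\in M(\alpha,s)$, the estimate $\hat\pi$ is $(n,C_0)$-compatible with the true parameter with probability at least $1-\omega$.
\end{proposition}

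The case of one extra factor needs a separate argument. It uses the jump of the Pareto density at the origin.

\begin{proposition}[One extra factor]\label{prop:one}
Let $m=d+1$ and $\alpha>2$. If $\pi'$ is $(\nu,C_0)$-compatible with $\pi$ and $\nu$ is large, then $\W_1(K,K')\lesssim\nu^{-s}$.
\end{proposition}

\begin{theorem}[Convergence rates]\label{thm:upper}
The estimator $\hat K$ attains the following rates over $M(\alpha,s)$, for every $p\ge1$.
\begin{enumerate}[label=(\roman*)]
\item The rate $n^{-\min\{s,p/\alpha\}}$, for all $m\ge d$.
\item The rate $n^{-s}$, if $m\le d+1$. For any $m$, it also attains $n^{-s}$ over the subclass in which the $m$ directions are separated by a fixed positive distance.
\item The rate $n^{-\min\{s,p\kappa\}}$, for all $m\ge d$ and every $\kappa<\frac{1-2s}{\alpha}+\frac{s}{2\rho+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sample}, it suffices to prove these bounds, with $\nu$ in place of $n$, for any $(\nu,C_0)$-compatible pair. Put $\eps=\nu^{-s}$.

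\textbf{Step 1: Accuracy at a given resolution.} For any $\beta\in(0,1)$ and sufficiently large $N$,
\begin{equation}\label{eq:res}
|\alpha-\alpha'|\lesssim\eps,\qquad e(\lambda)\lesssim\eps+(\nu\lambda^\alpha)^{-(1-\beta)/2}\quad(0<\lambda\le1).
\end{equation}
The first bound is Proposition~\ref{prop:stab} with $T=\tau$ and $\lambda=1$. For the second we may assume $y:=\nu\lambda^\alpha\ge1$. Let $j=y^{1-\beta/2}$. Use the threshold from (a) if $j\le\nu^{2s}$, and $T=\tau$ otherwise. In both cases the distance $D$ obeys the required bound and $\lambda T\gtrsim y^{\beta/(2\alpha)}$. So $N\ge\alpha/\beta$ suffices.

\textbf{Step 2: Reduction to gaps on a line.} Choose a unit vector $\nn$ such that $|\nn\cdot(v-v')|\asymp\|v-v'\|_1$ for all atoms $v,v'$ of $K+K'$. There are at most $2m$ atoms, so a uniformly random $\nn$ does this with positive probability. Project the atoms along $\nn$. For a gap of length $\delta$ between consecutive projected atoms, let $\Delta$ be the absolute difference of the masses that $K$ and $K'$ place to its left. The monotone coupling moves mass $\Delta$ across this gap, so
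\[
\W_p^p(K,K')\lesssim\sum_{\text{gaps}}\delta^p\Delta.
\]
Let $\phi$ be a smooth step that falls from $1$ to $0$ inside the gap, with $|\phi^{(b)}|\lesssim\delta^{-b}$. Testing against $\phi$ gives $\Delta\lesssim e(\delta/2)$. With $\beta=1-2s$ in \eqref{eq:res} we obtain
\[
\delta^p\Delta\lesssim\delta^p\min\{1,(\nu\delta^\alpha)^{-s}\}\lesssim\nu^{-\min\{s,p/\alpha\}}.
\]
This proves (i).

\textbf{Step 3: Short gaps.} Take $\beta<1-2s$ and define $\lambda$ by $(\nu\lambda^\alpha)^{-(1-\beta)/2}=\eps$. Then $\lambda\to0$, and gaps with $\delta\ge\lambda$ contribute $O(\eps)$. Suppose that every interval of length $4\lambda$ contains at most $q+1$ projected atoms.

For a gap with $\delta<\lambda$ we interpolate the step, as in \cite[Proposition 10]{wuyang}. Let $\psi$ be a cutoff at scale $\lambda$ that equals $1$ on the gap and is supported in an interval of length $4\lambda$. Let $L$ be the polynomial that interpolates $\phi$ at the atoms in this interval. Divided differences of $\phi$ of order $b$ are $O(\delta^{-b})$. By Newton's formula, $\psi L+(1-\psi)\phi$ is therefore $O((\lambda/\delta)^q)$ times a member of $\mathcal H_\lambda$. It agrees with $\phi$ at every atom, so
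\[
\delta^p\Delta\lesssim\delta^p\min\{1,(\lambda/\delta)^q\eps\}\lesssim\eps+(\lambda\eps^{1/q})^p .
\]
By the Cauchy--Binet formula, each matrix in $\mathcal A$ has $d$ directions that are pairwise separated by a constant. Hence $q=2\rho+1$ is allowed, and taking $\beta$ small proves (iii).

If $q=1$, the bound is $O(\eps)$. This covers $m=d$. It also covers separated directions: by (i), each of the $m$ atoms of $K$ has an atom of $K'$ nearby, so $K'$ is separated too. Finally, let $m=d+1$. If $\alpha\le2$, use (i). Otherwise use Proposition~\ref{prop:one} and $\W_p^p\le2^{p-1}\W_1$.
\end{proof}

\subsection{Minimax Lower Bound}\label{sec:lower}
Intuitively, the largest observations have norm about $n^{1/\alpha}$, and their angles are blurred by about $n^{-1/\alpha}$. With enough factors, a cluster of directions of that width cannot be resolved. Part (i) below is due to \cite[Theorem 3.2]{zhang}, in a slightly different formulation. We reprove it because the construction is needed again in Section~\ref{sec:adapt}.

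\begin{theorem}[Minimax lower bounds]\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The sequence $n^{-s}$ is a lower bound over $M(\alpha,s)$.
\item If $\rho\ge1$ and $r=\lceil\rho/2\rceil$, then so is
\[
\begin{cases}
n^{-p/\alpha}&\text{if }\alpha<\rho+1,\\
(n\log n)^{-p/\alpha}&\text{if }\alpha=\rho+1,\\
n^{-p\kappa_0},\quad\kappa_0=\dfrac{r+\gamma}{\alpha r+(\rho+1)\gamma},&\text{if }\alpha>\rho+1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Minimax rates]\label{cor}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $s\le p/\alpha$ or $m\le d+1$, the minimax rate is $n^{-s}$.
\item If $m>d+\alpha-1$, the minimax rate is $n^{-\min\{s,p/\alpha\}}$.
\item For $p=1$, the minimax rate is $n^{-s}$ for every $s\in(0,\frac12)$ if and only if $\alpha\le2$ or $m\le d+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) combine the two theorems, and (i) gives sufficiency in (iii). As $s\uparrow\frac12$, we have $\gamma\to\infty$ and $\kappa_0\to1/(\rho+1)$. So if $\min\{\alpha,\rho+1\}>2p$, the bound in Theorem~\ref{thm:lower}(ii) is polynomially larger than $n^{-s}$ for $s$ near $\frac12$. Taking $p=1$ gives necessity.
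\end{proof}

For $\alpha<3$, parts (i) and (ii) cover all $d,m,s,p$.

\subsection{Adaptation to the Precision Parameter}\label{sec:adapt}
Call $k_0$ admissible if some $\pi\in\Pi$ satisfies
\begin{equation}\label{eq:lepski}
D_k(\pi)\le3\sqrt{\frac{\log\log n}{k}}\quad\text{and}\quad D_k^*(\pi)\le\frac{\log n}{\sqrt k}\qquad\text{for all }k\le k_0.
\end{equation}
For large $n$, the value $k_0=1$ is always admissible. Let $\tilde\pi$ satisfy \eqref{eq:lepski} for the largest admissible $k_0$, and put $\tilde K=K_{\tilde\pi}$. This estimator uses neither $s$ nor the true $\alpha$.

\begin{theorem}[Adaptive rates]\label{thm:adapt}
Let $\nu=n/\log\log n$.
\begin{enumerate}[label=(\roman*)]
\item The estimator $\tilde K$ attains every rate in Theorem~\ref{thm:upper} with $\nu$ in place of $n$. In parts (i) and (ii) of that theorem, this holds uniformly in $s\in[s_1,s_2]$.
\item Even if $\alpha$ is known, there is $c>0$ such that, for large $n$ and every estimator $\check K$,
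\[
\sup_{s\in[s_1,s_2]}\ \sup_{P\in M(\alpha,s)}P\big(\W_p^p(\check K,K_\pi)\ge c\,\nu^{-s}\big)\ge\tfrac12 .
\]
\end{enumerate}
\end{theorem}

\section{Discussions and Open Questions}\label{sec:disc}
The oracle in \cite[Theorem 3.5]{zhang} is unnecessary, and so is the condition $s<1/\alpha$ for square matrices. For general matrices, a restriction on $s$ cannot be avoided: when $m>d+\alpha-1$, the rate $n^{-s}$ is attainable exactly for $s\le p/\alpha$. By Theorem~\ref{thm:upper}(ii), only nearly parallel columns can cause this failure.

We have not found the exact rate throughout the window $2\le m-d\le\alpha-1$, $s>p/\alpha$. At $m-d=\alpha-1$ our bounds differ by a power of $\log n$. Elsewhere in the window, Theorem~\ref{thm:upper}(iii) gives $n^{-s}$ for some parameters and a polynomial gap remains for the rest. We do not claim that either bound is sharp there. Our estimators also assume that $m$ and $\Pi$ are known, and they solve a nonconvex problem for which we offer no efficient algorithm.

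\appendix
\section{Appendix}

\subsection{Proofs of Results in Section~\ref{sec:upper}}

\begin{lemma}[Bias cancellation]\label{lem:bias}
Let $|\alpha-\alpha'|\le\frac12\min\{1,\alpha_1\}$. There are a function $\chi\in C_c^\infty((1,2))$ with $|\chi'|\lesssim1$ and numbers $c_\alpha,c_{\alpha'}$ with $|c_\alpha|\asymp|c_{\alpha'}|\asymp1$ for which the following holds. Let $S=\sum_i\theta_iZ_i$ and $Y=\sum_i\theta_iy_iZ_i$ have at most $m$ terms, with $0<\theta_i\le2\theta_+$, $|y_i|\le1$, and $Z_i$ independent with density $g_\alpha$. Then for $1/T\le\lambda\le1$ and $h\in\mathcal H_\lambda$,
\[
T^\alpha E[\chi(S/T)h(Y/S)]=c_\alpha\sum_i\theta_i^\alpha h(y_i)+O((\lambda T)^{-N}).
\]
The same holds, with the same $\chi$, when $\alpha$ is replaced by $\alpha'$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The test function.} Let $\mathcal E=t\,\mathrm d/\mathrm dt$. Let $q_\alpha(x)$ be the product of the factors $x-a\alpha-b$ over the integers $1\le a\le m$, $0\le b<N$ with $(a,b)\ne(1,0)$. Fix a nonzero $\chi_0\ge0$ in $C_c^\infty((1,2))$, and put $\chi=q_\alpha(\mathcal E)q_{\alpha'}(\mathcal E)\chi_0$. Integration by parts gives
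\[
c_\alpha:=\int\chi(t)\,\alpha t^{-\alpha-1}\dd t=q_\alpha(\alpha)q_{\alpha'}(\alpha)\int\chi_0(t)\,\alpha t^{-\alpha-1}\dd t .
\]
All roots of $q_\alpha q_{\alpha'}$ exceed both $\alpha$ and $\alpha'$ by at least $\frac12\min\{1,\alpha_1\}$. Hence $|c_\alpha|\asymp1$. By symmetry it suffices to treat $\alpha$.

\textbf{Step 2: A triangular system.} Let $\Psi(x_1,x_2)=(q_{\alpha'}(\mathcal E)\chi_0)(x_1)\,h(x_2/x_1)$ and $J(t)=E\Psi(tS,tY)$. Then $q_\alpha(\mathcal E)J(t)=E[\chi(tS)h(Y/S)]$. Put $w_i=\theta_i(1,y_i)$, and for a smooth $\Phi$ put $J_{I,\Phi}(t)=E\Phi(t\sum_{i\in I}w_iZ_i)$. Integration by parts shows that $E[(1+Z_i)\phi'(Z_i)]=\alpha E[\phi(Z_i)-\phi(0)]$ for smooth $\phi$ vanishing near infinity. Applying this to each factor gives
\begin{equation}\label{eq:stein}
(\mathcal E-|I|\alpha)J_{I,\Phi}=-\alpha\sum_{i\in I}J_{I\setminus\{i\},\Phi}-t\sum_{i\in I}J_{I,\partial_{w_i}\Phi}.
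\end{equation}
Say that $t^bJ_{I,\Phi}$ has type $(a,b)$ if $|I|=a$ and $\Phi$ is $\Psi$ differentiated $b$ times along vectors $w_i$. Functions of type $(0,b)$ vanish, because $\Psi=0$ near the origin. By \eqref{eq:stein}, any operator $\mathcal E-c$ maps type $(a,b)$ into the span of types $(a,b)$, $(a-1,b)$ and $(a,b+1)$. The first of these does not occur when $c=a\alpha+b$.

Apply the factors of $(\mathcal E-\alpha)q_\alpha(\mathcal E)$ to $J$ in order of increasing $b$, and for each $b$ in order of decreasing $a$. Each factor removes its own type and creates only later types. What remains is a combination, with bounded coefficients, of types with $N\le b\le mN$. On the cone $|x_2|\le x_1$, a derivative of $\Psi$ of order $b$ is $O(\lambda^{-b})$ and vanishes for $x_1\le1$. Since $P(S>1/t)\lesssim t^\alpha$, we conclude that
\[
|(\mathcal E-\alpha)q_\alpha(\mathcal E)J(t)|\lesssim t^\alpha(t/\lambda)^N\qquad(0<t\le\lambda).
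\]

\textbf{Step 3: Integration.} The derivative of $t^{-\alpha}q_\alpha(\mathcal E)J(t)$ is thus $O(t^{N-1}\lambda^{-N})$. The measures $t^{-\alpha}P(tZ\in\cdot)$ converge vaguely, away from the origin, to the measure with density $\alpha z^{-\alpha-1}$ on each axis \cite[Section 6.5]{resnick}. So the limit of $t^{-\alpha}q_\alpha(\mathcal E)J(t)$ at $t=0$ is $c_\alpha\sum_i\theta_i^\alpha h(y_i)$. Integrate from $0$ to $1/T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Write $D=D(Q_\pi^T,Q_{\pi'}^T)$. The left side of the claim is bounded, so we may assume that $\lambda T$ exceeds a large constant. By \eqref{eq:tail}, $Q_\pi^T(R>2T)\to2^{-\alpha}$ uniformly. Hence $D\gtrsim1$ unless $\alpha$ and $\alpha'$ are close enough for Lemma~\ref{lem:bias}.

In that case, apply the lemma with $S=R$ and $Y=\nn\cdot x$. It gives
\[
\int\chi(R/T)\,h(\nn\cdot x/R)\dd Q_\pi^T=b_\pi\int h(\nn\cdot v)\,K(\mathrm dv)+O((\lambda T)^{-N}),
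\]
where $b_\pi=c_\alpha\sum_i\theta_i^\alpha/(T^\alpha Q_\pi(R>T))$ satisfies $|b_\pi|\asymp1$. The same holds for $\pi'$. On $\R_+^d$, the integrand on the left is a signed mixture, of bounded total mass, of indicators of sets $\{R>t,\ \nn\cdot x>yR\}$. These sets are given by two half-spaces, so the left sides for $\pi$ and $\pi'$ differ by $O(D)$.

Taking $h=1$ gives $|b_\pi-b_{\pi'}|\lesssim D+T^{-N}$, and the bound on $e(\lambda)$ follows. Taking $h=1$ and the weight $\chi(R/(2T))$ gives $|2^{-\alpha}b_\pi-2^{-\alpha'}b_{\pi'}|\lesssim D+T^{-N}$, which bounds $|\alpha-\alpha'|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
The class $\mathcal B$ has finite VC dimension. We use three standard facts about the empirical law $\mathbb P$ of $k$ independent draws from any law $Q$ \cite[Sections 3 and 5.1]{bbl}:
\begin{equation}\label{eq:vc}
\begin{gathered}
E\,D(\mathbb P,Q)\le C/\sqrt k,\qquad P\big(D(\mathbb P,Q)>(C+x)/\sqrt k\big)\le e^{-2x^2},\\
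P\big(D^*(\mathbb P,Q)>C\sqrt{\log(ek/\omega)/k}\big)\le\omega .
\end{gathered}
\end{equation}
Here $C$ depends only on $d$. The last fact is the two-sided relative deviation inequality, combined with $|\sqrt a-\sqrt b|\le|a-b|/\sqrt{\max\{a,b\}}$.

Given $T_k$, the $k$ largest observations form an independent sample from $P^{T_k}$. Also, the tail function of $R$ evaluated at $T_k$ is the $(k+1)$-th smallest of $n$ uniform variables. Binomial tail bounds and a union bound show that, with probability at least $1-\omega/2$, we have $1+T_k\asymp(n/k)^{1/\alpha}$ for all $k$. On this event Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:modelbias}
D^*(P^{T_k},Q_\pi^{T_k})\lesssim(k/n)^{s/(1-2s)},
\end{equation}
which is at most a constant times $k^{-1/2}$ when $k\le n^{2s}$.

Apply the last bound in \eqref{eq:vc} at each $k$ with failure probability $\omega/(8k)$, and the second bound at $\bar k$. This shows that $\Gamma(\pi)\lesssim1$ for the true $\pi$ with probability at least $1-\omega$. Then $\Gamma(\hat\pi)\lesssim1$ as well. The triangle inequality gives (b) with $\tau=T_{\bar k}$. It gives (a) with $T=T_k$, where $k$ is the largest power of two not exceeding $j$.
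\end{proof}

\begin{lemma}[Two atoms]\label{lem:two}
Let $\mu$ and $\mu'$ each have the form $w\delta_x+(1-w)\delta_y$, with $w$ bounded away from $0$ and $1$, and with $x=y$ allowed. Suppose that the four points lie in a fixed bounded set and have diameter $\gtrsim1$. Suppose that all moments of order at most two, and the third moment of each coordinate, agree up to a sufficiently small $\eta$. Then both measures have two distinct atoms, and after relabeling their atoms and weights agree up to $O(\eta)$.
\end{lemma}
\begin{proof}
The covariance of $\mu$ is $zz^\top$ with $z=\sqrt{w(1-w)}(x-y)$. Since the means are close, at least one of the two measures has $\|z\|\gtrsim1$. Comparing covariances gives $z'=z+O(\eta)$ after relabeling. The third central moment of coordinate $i$ is $z_i^3(1-2w)/\sqrt{w(1-w)}$. Choosing $i$ to maximize $|z_i|$ gives $w'=w+O(\eta)$. The mean, $z$ and $w$ determine the atoms in a Lipschitz way.
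\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We use Steps 1 and 2 of the proof of Theorem~\ref{thm:upper}, which do not rely on this proposition. Put $\eps=\nu^{-s}$. Suppose that $\W_1(K,K')/\eps\to\infty$ along a sequence of compatible pairs with $\nu\to\infty$. We pass to subsequences freely, and assume that $A$ and $A'$ converge.

\textbf{Step 1: Every cluster is narrow.} We know that $\W_1(K,K')\to0$, and the weights are bounded below. So the directions of $A$ and of $A'$ have the same set of limit points. There are $d$ or $d+1$ such points, and they span $\R^d$. Let cluster $j$ consist of the directions of both matrices that tend to the $j$-th point. Let $\delta_j$ be its diameter, and let $K_j,K_j'$ be the normalized restrictions of $K,K'$ to it.

Project along the vector $\nn$ chosen in the proof of Theorem~\ref{thm:upper}. Test against polynomials of degree at most three, centered in cluster $j$ and cut off at scale $\lambda$. With $\lambda$ a small constant, \eqref{eq:res} shows that the masses and projected means of each cluster agree up to $O(\eps)$. Hence
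\begin{equation}\label{eq:clusters}
\W_1(K,K')\lesssim\eps+\sum_j\W_1(K_j,K_j'),
\end{equation}
and $\delta_j\lesssim\eps$ if cluster $j$ contains only one direction of each matrix. So there must be exactly $d$ clusters, and each matrix has two directions in exactly one of them. We call that cluster double for the matrix.

Suppose that $\delta_j\tau\gtrsim1$ for some $j$, and take $\lambda=\delta_j$. After projection and rescaling by $\delta_j$, the first three moments of $K_j$ and $K_j'$ agree up to
\[
\eta\asymp\eps+(\nu\delta_j^\alpha)^{-(1-\beta)/2}\to0.
\]
For small $\beta$ we have $\delta_j\eta\lesssim\eps$, as one checks at the endpoints $\delta_j\asymp1/\tau$ and $\delta_j\asymp1$. By Lemma~\ref{lem:two}, cluster $j$ is double for both matrices and $\W_1(K_j,K_j')\lesssim\eps$. By \eqref{eq:clusters} this is a contradiction. Thus $\delta_j\tau\to0$ for every $j$.

\textbf{Step 2: The double clusters coincide.} Choose a direction $v_j$ of $A$ in each cluster, and let $x_1,\dots,x_d$ be coordinates in this basis. Under either $Q_\pi^\tau$ or $Q_{\pi'}^\tau$, the ratio $R/\tau$ is tight. So $x_j$ equals the sum of the terms $\theta_iZ_i$ from cluster $j$, up to $o_P(1)$.

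Suppose that cluster 1 is double for $A$ and cluster 2 is double for $A'$. Let $B=\{2\tau<x_1\le3\tau,\ x_2\le y\}$. Then $\liminf Q_\pi^\tau(B)\gtrsim y$, whereas $\limsup Q_{\pi'}^\tau(B)\lesssim y^2$. For a small fixed $y$, this contradicts Definition~\ref{def:comp}(b).

So we may assume that cluster 1 is double for both matrices. Write $\delta=\delta_1$ and $\ell=\delta\tau$. The other directions satisfy $\|v_j-v_j'\|_1\lesssim\eps$, so \eqref{eq:clusters} forces $\delta/\eps\to\infty$. Therefore $\ell\to0$ and $\eps\log\nu=o(\ell)$.

\textbf{Step 3: Comparing distribution functions.} Label the two factors of cluster 1 by $0$ and $1$. In the basis $(v_1,\dots,v_d)$, the coordinates of $AZ$ are
\[
x_1=S=t_0Z_0+t_1Z_1,\qquad x_j=\theta_jZ_j+\delta U_j\quad(j\ge2),\qquad U=t_0Z_0u_0+t_1Z_1u_1,
\]
where $t_i=\theta_i(1+O(\delta))$ and $u_0,u_1\in\R^{d-1}$ are bounded. Primes denote the same quantities for $A'Z$ in the basis $(v_1,v_2',\dots,v_d')$. Choose $\bar\ell\asymp\ell$ so that $|\delta U_j|\le\bar\ell/2$ whenever $S\le4\tau$, in both models.

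For $I\subset\{2,\dots,d\}$ with $|I|\le2$, and for $t\in[2\tau,4\tau]$, let
\[
B=\{2\tau<x_1\le t,\ x_j\le y_j\text{ for }j\in I\},\qquad G_I(t,y)=Q_\pi^\tau(B).
\]
Define $B'$ and $G_I'$ in the same way from the primed basis and model. In each model, its own event implies $R>\tau$. We claim that
\begin{equation}\label{eq:G}
|G_I-G_I'|\lesssim\begin{cases}\eps&\text{if }|I|\le1,\ \|y\|_\infty\le1,\\ \eps\ell\log\nu&\text{if }|I|=2,\ \|y\|_\infty\le\bar\ell.\end{cases}
\end{equation}
For $|Q_\pi^\tau(B)-Q_{\pi'}^\tau(B)|$, these bounds follow from Definition~\ref{def:comp}(b). In the second case we use $D^*$ together with $G_I\lesssim\ell^2$. It remains to bound $Q_{\pi'}^\tau(B\triangle B')$. Put $\bar y=1$ in the first case and $\bar y=\bar\ell$ in the second.

The two coordinate vectors of $A'Z$ satisfy $\|x-x'\|\lesssim\eps\|x'_\perp\|$, where $x'_\perp=(x_2',\dots,x_d')$. Let $W=1+\sum_{j\ge2,\,j\notin I}Z_j$. On $B\cup B'$ we have $S'\le4\tau+O(\eps\|x'_\perp\|)$, and $x_j'\le1+O(\eps\|x'_\perp\|)$ for $j\in I$. Since $x_j'=\theta_j'Z_j+O(\delta S')$, it follows that $\|x'_\perp\|\lesssim W$. Hence $\|x-x'\|\le z:=C\eps W$ on $B\cup B'$.

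On $B\triangle B'$, then, all inequalities defining $B'$ hold with slack $z$, and one of them is within $z$ of equality. The density of $S'$ on $[\tau,5\tau]$ is $O(\tau^{-\alpha'-1})$. Given $Z_0,Z_1$ with $S'\le5\tau$, the variables $x_j'$, $j\in I$, are independent, have bounded densities and are at least $-O(\ell)$. So, given $W$ with $z\le\tau$, the probability of $B\triangle B'$ is
\[
O\big(\tau^{-\alpha'}z\,(\bar y+z)^{(|I|-1)_+}\big).
\]
Because $\alpha'\to\alpha>2$, we have $EW^2\lesssim1$ and $P(z>\tau)\lesssim\eps^2\tau^{-\alpha'}$. Taking expectations gives $Q_{\pi'}^\tau(B\triangle B')\lesssim\eps\bar y^{(|I|-1)_+}$. This proves \eqref{eq:G}.

\textbf{Step 4: Deconvolution.} For $|I|\in\{1,2\}$, set
\[
H_I(t,y)=E\Big[1_{\{2\tau<S\le t\}}\prod_{j\in I}(y_j-\delta U_j)_+\Big]\Big/Q_\pi(R>\tau).
\]
Let $\|\cdot\|$ now denote the supremum norm on $[2\tau,4\tau]\times[-\bar\ell,\bar\ell]^I$, and let dots denote derivatives. The distribution function $F_j$ and density $\varphi_j$ of $\theta_jZ_j$ satisfy
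\[
F_j(y)=\varphi_j(0)\,y_++\int_0^\infty\dot\varphi_j(z)(y-z)_+\dd z .
\]
Therefore $G_I=\prod_{j\in I}(\varphi_j(0)+\mathcal K_j)H_I$, where $\mathcal K_j$ is one-sided convolution with $\dot\varphi_j$ in the variable $y_j$. Since $H_I$ vanishes for $y_j\le-\bar\ell$, the operator $\mathcal K_j$ acts on the box, with norm $O(\ell)$. As $\varphi_j(0)\asymp1$, the product has a bounded inverse. It differs from its primed version by $O(\Delta)$, where $\Delta=|\alpha-\alpha'|+\max_{j\ge2}|\theta_j-\theta_j'|$. Also $\|H_I'\|\lesssim\ell^{|I|}$. Hence
\begin{equation}\label{eq:H}
\|H_I-H_I'\|\lesssim\|G_I-G_I'\|+\ell^{|I|}\Delta .
\end{equation}

To bound $\Delta$, fix $j\ge2$. Let $\mu$ be the law of $\delta U_j$ restricted to $\{2\tau<S\le4\tau\}$ and divided by $Q_\pi(R>\tau)$. Put $\phi(y)=F_j(1-y)$. Taylor's formula at $\bar\ell$ gives
\[
\int\phi\dd\mu=\phi(\bar\ell)G_\emptyset(4\tau)-\dot\phi(\bar\ell)H_{\{j\}}(4\tau,\bar\ell)+\int_{-\bar\ell}^{\bar\ell}\ddot\phi(y)H_{\{j\}}(4\tau,y)\dd y,
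\]
and likewise for $\mu'$ with the same $\phi$. By \eqref{eq:G} and \eqref{eq:H}, $|\int\phi\dd(\mu-\mu')|\lesssim\eps+\ell\Delta$. On the other hand, $\int\phi\dd\mu=G_{\{j\}}(4\tau,1)$ is within $O(\eps)$ of $G'_{\{j\}}(4\tau,1)=\int F_j'(1-y)\,\mu'(\mathrm dy)$. Thus
\[
\Big|\int(F_j-F_j')(1-y)\,\mu'(\mathrm dy)\Big|\lesssim\eps+\ell\Delta .
\]
The mass of $\mu'$ is bounded below, and $\partial_\theta(1+x/\theta)^{-\alpha}\asymp1$ for $x$ near $1$. Together with $|\alpha-\alpha'|\lesssim\eps$, this yields $\Delta\lesssim\eps+\ell\Delta$, so $\Delta\lesssim\eps$. Now \eqref{eq:G} and \eqref{eq:H} give
\begin{equation}\label{eq:H2}
\|H_I-H_I'\|\lesssim\eps\,\ell^{|I|-1}\log\nu .
\end{equation}

\textbf{Step 5: Recovering the two atoms.} Take $\chi$ from Lemma~\ref{lem:bias}, a bounded vector $\nn$ supported on $I$, and $0\le b\le3$. Let $\psi$ be a cutoff on $(-1,1)^I$ that equals $1$ on $[-\frac12,\frac12]^I$, and put
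\[
\Psi(t,y)=\chi\Big(\frac t{2\tau}\Big)\Big(\frac{\nn\cdot y}{\delta t}\Big)^b\psi(y/\bar\ell).
\]
Integration by parts gives
\[
\frac{E[\chi(S/(2\tau))(\nn\cdot U/S)^b]}{Q_\pi(R>\tau)}=-\int\Big(\partial_t\prod_{j\in I}\partial_{y_j}^2\Psi\Big)H_I\dd t\dd y .
\]
The derivative of $\Psi$ here has $L^1$ norm $O(\ell^{-|I|})$. By \eqref{eq:H2}, the left side agrees in the two models up to $O(\eta)$, where $\eta=\eps\log\nu/\ell\to0$.

Apply Lemma~\ref{lem:bias} with $\lambda=1$ and with $N$ so large that $\tau^{-N}\le\eps$, and divide by the case $b=0$. It follows that the probability measure with atoms $u_0,u_1$ and weights proportional to $t_0^\alpha,t_1^\alpha$ agrees with its primed version, up to $O(\eta)$, in all the moments required by Lemma~\ref{lem:two}.

The directions and norms of the two columns are
\[
\frac{v_1+\delta\sum_ju_{ij}v_j}{1+\delta\sum_ju_{ij}}\qquad\text{and}\qquad\theta_i=t_i\Big(1+\delta\sum_ju_{ij}\Big),\qquad i=0,1.
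\]
In particular the four points $u_i,u_i'$ have diameter $\gtrsim1$, so Lemma~\ref{lem:two} applies. The atoms of $K_1$ and $K_1'$ then agree up to $O(\delta\eta+\eps)$, and their weights agree up to $O(\eta)$. Hence
\[
\W_1(K_1,K_1')\lesssim\eps+\delta\eta=\eps+\eps\log\nu/\tau\lesssim\eps.
\]
By \eqref{eq:clusters}, this is the final contradiction.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:lower}}
We use Le Cam's two-point bound \cite[Chapter 2]{tsybakov} in the following form. Suppose that two members of the class satisfy $nd_H^2\le\frac14$ and have targets $K,K'$. Then under one of them, any estimator has error at least $\frac12\W_p(K,K')$ with probability at least $\frac14$. The next lemma is a version of the device in \cite{hall,zhang}.

\begin{lemma}[Splicing]\label{lem:splice}
Let $f,f'$ be the densities of $Q_{(\alpha,A)}$ and $Q_{(\alpha,A')}$, where all columns of $A'$ have norm at least $1$. Suppose that $|f'-f|\le c_0T^{-\gamma}f$ on $\{R\le T\}$, with $T$ large and $c_0$ a sufficiently small constant. Let $f^*$ be the density that is proportional to $f$ on $\{R\le T\}$ and equal to $f'$ elsewhere. Then $f^*$ belongs to $M(\alpha,s)$ with matrix $A'$, and
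\[
d_H^2(f^*,f)\lesssim\int_{R>T}(\sqrt{f'}-\sqrt f)^2 .
\]
\end{lemma}
\begin{proof}
Take $g(z)=g_\alpha^{\otimes m}(z)\,(f^*/f')(A'z)$ and $k=\lceil(T/\zeta)^{\alpha/(1-2s)}\rceil$. Then $A'Z$ has density $f^*$. The ratio $f^*/f'$ is $1+O(c_0T^{-\gamma})$, and $k^{-s}\asymp T^{-\gamma}$. The ratio equals $1$ when $\|z\|_1>T$, because $\|A'z\|_1\ge\|z\|_1$. This proves membership. The contribution of $\{R\le T\}$ to $d_H^2(f^*,f)$ is $O\big((\int_{R>T}(f'-f))^2\big)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $A_\eta$ have columns $(1+\eta)e_1,e_2,\dots,e_d$, followed by $\rho$ further copies of $e_d$. Let $f_\eta$ and $K_\eta$ be the corresponding Pareto density and spectral measure. Only the first coordinate depends on $\eta$, and $f_\eta/f_0=1+O(\eta)$ uniformly. Comparing the masses at $e_1$ gives $\W_p^p(K_\eta,K_{\eta'})\gtrsim|\eta-\eta'|$ for small $\eta,\eta'\ge0$.

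For large $\nu$ and small $c>0$, take $\eta=c\nu^{-s}$ and $T=\nu^{(1-2s)/\alpha}$, so that $\eta=cT^{-\gamma}$. Lemma~\ref{lem:splice} gives $f_\eta^*\in M(\alpha,s)$ with target $K_\eta$ and
\begin{equation}\label{eq:alt}
f_\eta^*/f_0\asymp1,\qquad d_H^2(f_\eta^*,f_0)\lesssim\eta^2T^{-\alpha}=c^2/\nu .
\end{equation}
Now take $\nu=n$ and apply the two-point bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
\textbf{Step 1: The two matrices.} Let $j=\rho+1-r$. Then $j\in\{r,r+1\}$ and $\min\{2j,2r+1\}=\rho+1$. Let $\mathsf T_j$ be the Chebyshev polynomial of degree $j$. Let $u,u'\in[0,1]^j$ list the roots of $\mathsf T_j(2x-1)=\frac12$ and of $\mathsf T_j(2x-1)=-\frac12$. These two sets are disjoint. The two equations differ only in the constant term, so every symmetric polynomial of degree less than $j$ takes the same value at $u$ and $u'$.

For small $\delta>0$, let $A$ consist of $r$ copies of $e_1$, the columns $e_2,\dots,e_d$, and the $j$ columns
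\[
\tfrac12\big((1+\delta u_i)e_1+e_2\big),\qquad i=1,\dots,j.
\]
Define $A'$ in the same way from $u'$. Both matrices lie in $\mathcal A$, and $\W_p^p(K,K')\gtrsim\delta^p$. Let $f,f'$ be the densities under exact Pareto factors, which belong to $M(\alpha,s)$. The coordinates $X_3,\dots,X_d$ are independent of $(X_1,X_2)$ and have the same law in both models, so we suppress them until Step 4.

Write $g=g_\alpha$, and let $\varphi$ be its $r$-fold convolution. For $t>0$,
\begin{equation}\label{eq:conv}
\varphi(t)\asymp\min\{1,t\}^{r-1}g(t),\qquad|\varphi^{(b)}(t)|\lesssim\min\{1,t\}^{(r-1-b)_+}g(t).
\end{equation}
The first bound follows by induction, splitting the convolution integral at $t/2$. For the second, use $|g^{(i)}|\lesssim g$ and $(g^{(i)}*\psi)'=g^{(i)}(0)\psi+g^{(i+1)}*\psi$. Each differentiation thus removes at most one convolution factor.

Write the last $j$ factors as $2ty$, with $t>0$ and $y$ in the unit simplex of $\R^j$. Their density in these variables is $\Lambda_y(t)\propto t^{j-1}\prod_ig(2ty_i)$. For fixed $x\in(0,\infty)^2$,
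\[
f(x)=\int F_y(\delta u\cdot y)\dd y,\qquad F_y(v)=\int_0^\infty\Lambda_y(t)\,\varphi(x_1-(1+v)t)\,g(x_2-t)\dd t .
\]

\textbf{Step 2: Derivatives in $v$.} On the whole line, $\varphi$ has $r-1$ bounded derivatives, the last of which has a single jump. So $F_y$ is $C^{r-1}$ on $[0,1]$. It is smooth on each side of $v_*=x_1/x_2-1$. We claim that
\begin{equation}\label{eq:der}
|F_y^{(b)}(v)|\lesssim(1+x_2)^bF_y(v)\qquad(b\le j,\ v\in[0,1],\ v\ne v_*).
\end{equation}

If $v>v_*$, change variables to $(1+v)t$, which runs over the fixed interval $[0,x_1]$. Derivatives in $v$ now fall only on $(1+v)^{-1}$, $\Lambda_y$ and $g$. We have $|(t\partial_t)^b\Lambda_y|\lesssim\Lambda_y$, $|g^{(b)}|\lesssim g$ and $t\le x_2$, so \eqref{eq:der} follows.

If $v<v_*$, then $t$ runs over $[0,x_2]$, and $z(t)=x_1-(1+v)t\ge x_2-t$. Here
\[
|F_y^{(b)}(v)|\le x_2^b\int_0^{x_2}\Lambda_y(t)\,|\varphi^{(b)}(z(t))|\,g(x_2-t)\dd t .
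\]
Suppose first that $x_2\ge1$. The function $\Lambda_y(t)g(z(t))g(x_2-t)$ varies by a bounded factor on $[x_2-\frac12,x_2]$. So its integral over $[0,x_2]$ is comparable to its integral over $[0,x_2-\frac14]$. On the latter interval $\varphi(z(t))\asymp g(z(t))$, and \eqref{eq:der} follows from \eqref{eq:conv}.

Suppose next that $x_2<1$, and put $a=\min\{1,x_1\}\ge x_2$. By \eqref{eq:conv}, the right side above is at most a constant times
\[
x_2^{j+b}a^{(r-1-b)_+}g(x_1)\le x_2^ja^{r-1}g(x_1).
\]
The range $t\le x_2/4$, on which $z(t)\ge x_1/2$, shows that $F_y(v)\gtrsim x_2^ja^{r-1}g(x_1)$. This proves the claim.

\textbf{Step 3: Cancellation.} Assume that $\delta(1+x_2)\le1$. By \eqref{eq:der} with $b=1$, we have $F_y(v)\asymp F_y(0)$ on $[0,\delta]$. Expand $F_y$ at $0$, to order $j-1$ if $v_*\notin[0,\delta]$ and to order $r-1$ otherwise. Since $F_y$ is symmetric in $y$, the integral $\int F_y^{(b)}(0)(u\cdot y)^b\dd y$ is a symmetric polynomial of degree $b$ in $u$. All Taylor terms therefore cancel in $f-f'$, and
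\begin{equation}\label{eq:ratio}
\Big|\frac{f'(x)}{f(x)}-1\Big|\lesssim(\delta(1+x_2))^j+(\delta(1+x_2))^r\,1_{\{x_2\le x_1\le(1+\delta)x_2\}}.
\end{equation}
The variable $X_1$ contains a summand with bounded density that is independent of all other factors. So, given $X_2$, the strip in \eqref{eq:ratio} has probability $O(\delta X_2)$. The density $f_2$ of $X_2$ is the same in both models. Hence, for every $x_2$,
\begin{equation}\label{eq:hell}
\int(\sqrt f-\sqrt{f'})^2\dd x_1\lesssim f_2(x_2)\min\{1,\delta(1+x_2)\}^{\rho+1}.
\end{equation}

\textbf{Step 4: Choice of $\delta$.} We have $P(X_2>t)\lesssim t^{-\alpha}$. By \eqref{eq:hell}, $d_H^2(f,f')$ is $O(\delta^\alpha)$ if $\alpha<\rho+1$, and $O(\delta^\alpha\log(1/\delta))$ if $\alpha=\rho+1$. The two-point bound with $\delta=cn^{-1/\alpha}$ or $\delta=c(n\log n)^{-1/\alpha}$ proves the first two cases.

If $\alpha>\rho+1$, take
\[
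T=n^{r/(\alpha r+(\rho+1)\gamma)},\qquad\delta=cT^{-1-\gamma/r}=cn^{-\kappa_0}.
\]
On $\{R\le T\}$, the right side of \eqref{eq:ratio} is $O(c^rT^{-\gamma})$, so Lemma~\ref{lem:splice} applies for small $c$. Cover $\{R>T\}$ by the sets
\[
\{x_2>T/(2d)\},\qquad\{x_1>T/d,\ x_2\le T/(2d)\},\qquad\{x_i>T/d\}\quad(i\ge3).
\]
Each contributes $O(T^{-\alpha}(\delta T)^{\rho+1})$ to $\int(\sqrt f-\sqrt{f'})^2$. For the first set this follows from \eqref{eq:hell}. For the second it follows from \eqref{eq:ratio}, because that set misses the strip. For the others it follows from \eqref{eq:hell} and independence. Thus $d_H^2(f^*,f)\lesssim c^{\rho+1}/n$, and the two-point bound finishes the proof.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:adapt}}
\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
\textbf{Step 1: Upper bound.} Let $L=\log\log n$. There are $O(\log n)$ values of $k$. By \eqref{eq:vc} with $x=\sqrt L$, with probability tending to one we have
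\[
D(\mathbb P_k,P^{T_k})\le2\sqrt{L/k},\qquad D^*(\mathbb P_k,P^{T_k})\lesssim\sqrt{\log n/k}\qquad\text{for all }k.
\]
For a small constant $c_1$ and all $k\le c_1L\nu^{2s}$, the bias \eqref{eq:modelbias} is at most $\frac12\sqrt{L/k}$. So, with probability at least $1-\omega$, the true $\pi$ satisfies \eqref{eq:lepski} for all these $k$. By maximality, so does $\tilde\pi$.

Given $j\in[1,\nu^{2s}]$, let $k$ be the largest power of two not exceeding $c_1Lj$. Then $T_k\asymp(\nu/j)^{1/\alpha}$. The distances $D$ and $D^*$ between $Q_\pi^{T_k}$ and $Q_{\tilde\pi}^{T_k}$ are $O(j^{-1/2})$ and $O(j^{-1/2}\log\nu)$ respectively. Hence $\tilde\pi$ is $(\nu,C_0)$-compatible with $\pi$ for some constant $C_0$, and the proof of Theorem~\ref{thm:upper} applies.

\textbf{Step 2: Lower bound.} Let $I=\lfloor(s_2-s_1)\log_2\nu\rfloor$. For $0\le i<I$, put $s^{(i)}=s_1+i/\log_2\nu$ and $\eta_i=c\nu^{-s^{(i)}}=2^{-i}\eta_0$. Let $P_i\in M(\alpha,s^{(i)})$ be the law $f^*_{\eta_i}$ from \eqref{eq:alt}. Its likelihood ratio with respect to $f_0$ is bounded, so its Kullback--Leibler divergence from $f_0$ is $O(c^2/\nu)$.

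For $i\ne i'$ we have $\W_p^p(K_{\eta_i},K_{\eta_{i'}})\gtrsim\max\{\eta_i,\eta_{i'}\}$. So for small $c'>0$ the events $\{\W_p^p(\check K,K_{\eta_i})<c'\eta_i\}$ are disjoint. By Fano's inequality \cite[Chapter 2]{tsybakov}, their average probability under the respective laws $P_i$ is at most
\[
\frac{O(c^2n/\nu)+\log2}{\log I}.
\]
Since $n/\nu=\log\log n\sim\log I$, this is below $\frac12$ for small $c$ and large $n$.
\end{proof}

\end{document}
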